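\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Nielsen classes in generic groups]{Nielsen classes of generating tuples in generic small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be given by the presentation
\[
\langle a_1,\dots,a_k,b_1,\dots,b_m\mid a_i=u_i(\bar b),\ b_j=v_j(\bar a)\rangle,
\]
where $k,m\ge2$ and the $u_i$ and $v_j$ are random words of length at least $N$. We determine all Nielsen classes of generating $n$-tuples of $G$ for $n\le c(N/\log N)^{1/3}$. The stabilizations of $(a_1,\dots,a_k)$ and $(b_1,\dots,b_m)$ are equivalent exactly when $n\ge k+m$, which proves a conjecture of Kapovich and Weidmann for all $k$ and $m$. The other classes are irreducible. They correspond bijectively to the conjugacy classes of proper finite index subgroups of $F(\bar a)$ and of $F(\bar b)$ that have rank $n$ and map onto $G$. The analogous classification holds for generic few-relator groups. Some upper bound on $n$ is necessary.
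\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20F06, 20F67}
\keywords{Nielsen equivalence, small cancellation, genericity, Stallings folds}

\maketitle

\section{Introduction}

Two $n$-tuples of elements of a group $G$ are \emph{Nielsen equivalent}, written $\sim$, if one can be turned into the other by repeatedly permuting entries, inverting an entry, or multiplying an entry by another one. We identify $n$-tuples with homomorphisms from $F_n=F(x_1,\dots,x_n)$ to $G$. The Nielsen classes are then the orbits of $Aut(F_n)$. Appending a trivial entry to a tuple is called a \emph{stabilization}. A generating tuple is \emph{irreducible} if it is not equivalent to a tuple with a trivial entry.

By Nielsen's theorem, every tuple in a free group is equivalent to a basis of the subgroup it generates, followed by trivial entries. For most other groups the Nielsen classes are hard to describe, especially for tuples with more entries than the rank of the group. Algebraic invariants were used to distinguish classes by Lustig and Moriah \cite{LM} and, for stabilized tuples, by Evans \cite{E}. On the geometric side, Louder \cite{L} showed that a hyperbolic surface group has only one class of generating tuples of each possible size. Dutra and Weidmann \cite{DW} described irreducible generating tuples of Fuchsian groups in terms of almost orbifold covers. For a generic $k$-generator group with a fixed number of relators, Kapovich and Schupp \cite{KS} proved that there is one class of generating $k$-tuples. A recent overview can be found in \cite{K}.

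Let $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_m\}$ with $k,m\ge2$. Kapovich and Weidmann \cite{KW1} introduced the groups
\[
G=\langle A\cup B\mid a_i=u_i,\ b_j=v_j\ \text{ for }1\le i\le k,\ 1\le j\le m\rangle,\tag{$\dag$}
\]
where the $u_i\in F(B)$ and $v_j\in F(A)$ are random words. Such a group has the \emph{standard} generating $n$-tuples
\[
\alpha_n=(a_1,\dots,a_k,1,\dots,1)\quad(n\ge k),\qquad
\beta_n=(b_1,\dots,b_m,1,\dots,1)\quad(n\ge m).
\]
The main theorem of \cite{KW1} says that generically, when all the words have the same length, $\alpha_{k+1}$ is not equivalent to a tuple beginning with $b_1,b_2$. Conjecture~1.2 of \cite{KW1} predicts, for $k\ge m$ and $1\le t<m$, that $\alpha_{k+t}$ is not equivalent to a tuple beginning with $b_1,\dots,b_{t+1}$. In \cite{KW2} the same authors proved that $\alpha_{2k-1}\not\sim\beta_{2k-1}$ when $k=m$. This settles the case $k=m$ of the conjecture, since the statement for $t=m-1$ implies the others by stabilization.

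These results compare two given tuples. Our aim is to classify all generating tuples, and for this a further family is needed. Let $\pi$ be the natural map from the free group on the generators onto $G$. A \emph{covering subgroup} is a proper finite index subgroup $H$ of $F(A)$ or of $F(B)$ with $\pi(H)=G$. The image under $\pi$ of a basis of $H$ is a generating tuple $\tau_H$ of $G$, well defined up to Nielsen equivalence. If $H$ has index $d$ in $F(A)$ then $\tau_H$ has $d(k-1)+1$ entries.

We choose the $v_j$ and the $u_i$ independently and uniformly among the cyclically reduced words of length $N_A$ and $N_B$, respectively. No relation between these lengths is assumed.

\begin{thm}\label{main}
For all $k,m\ge2$ there is a constant $c>0$ with the following property. Let $N=\min(N_A,N_B)\ge3$, and let $\nu\ge k+m$ be an integer with $\nu^3\log N\le cN$. Then, with probability at least $1-\exp(-cN/\nu^3)$, the group $(\dag)$ satisfies the following for all $n\le\nu$.
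\begin{enumerate}
\item Every generating $n$-tuple is Nielsen equivalent to a standard tuple or to $\tau_H$ for a covering subgroup $H$ of rank $n$.
\item For $n\ge\max(k,m)$ we have $\alpha_n\sim\beta_n$ if and only if $n\ge k+m$.
\item Let $H$ and $H'$ be covering subgroups of rank $n$. Then $\tau_H$ is irreducible and is not equivalent to a standard tuple. We have $\tau_H\sim\tau_{H'}$ if and only if $H$ and $H'$ lie in the same one of the groups $F(A)$, $F(B)$ and are conjugate in it.
\item If $H$ is a covering subgroup of rank $n$, then $(\tau_H,1)\sim\alpha_{n+1}$ if $H\le F(A)$, and $(\tau_H,1)\sim\beta_{n+1}$ if $H\le F(B)$.
\end{enumerate}
\end{thm}

Thus in this range we know both the Nielsen classes and the effect of stabilization on them. Covering subgroups do occur, see Remark~\ref{rem:exist}. For fixed $\nu$ the conclusion holds on exponentially generic sets of words. In particular we obtain the conjecture of \cite{KW1}, without the hypotheses $k\ge m$ and $|u_i|=|v_j|$.

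\begin{cor}\label{cor:conj}
Let $k,m\ge2$. There are exponentially generic sets $U$ of $k$-tuples in $F(B)$ and $V$ of $m$-tuples in $F(A)$ such that the following holds in $(\dag)$ whenever $(u_1,\dots,u_k)\in U$ and $(v_1,\dots,v_m)\in V$. For $0\le t<m$ and all $g_1,\dots,g_{k-1}\in G$,
\[
\alpha_{k+t}\not\sim(b_1,\dots,b_{t+1},g_1,\dots,g_{k-1}).
\]
\end{cor}

The same proof applies to the usual few-relator groups
\[
G=\langle A\mid v_1,\dots,v_m\rangle.\tag{$\ddag$}
\]
It extends the classification of generating $k$-tuples in \cite{KS} to larger tuples. Here the standard tuples are the $\alpha_n$, and covering subgroups are taken in $F(A)$.

\begin{thm}\label{few}
Let $k\ge2$ and $m\ge1$. With $N=N_A$, the statement of Theorem~\ref{main} holds for the group $(\ddag)$, after omitting part (2) and all references to $B$.
\end{thm}

Theorem~\ref{main} cannot hold for all $n$ at once: part (3) fails for some $n\le kmN$, by Proposition~\ref{prop:fail}. We do not know where between $(N/\log N)^{1/3}$ and $N$ it first fails, nor whether part (1) remains true for large $n$.

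Our strategy comes from \cite{KW1,KW2}. One lifts a tuple to the free group and stops a folding sequence just before a certain small subgraph appears. One then lowers a complexity by replacing an arc that avoids the precursor of this subgraph. Replacement of arcs goes back to Arzhantseva and Ol'shanskii \cite{AO}. Our genericity condition is a quantitative variant of the one Arzhantseva \cite{A} used to show that, generically, infinite index subgroups of bounded rank are free. Part (1) of the theorem is close to her result. We depart from \cite{KW2} in two ways. First, we stop at small subgraphs that represent an arbitrary finite index subgroup, rather than at the rose. This removes the bound $2k-1$ on the size of the tuples. Second, we read off the complexity from an ordering of the relator cycles in the Cayley graph. Orderings of this kind were used by Arenas and Duda \cite{AD} to prove the Cohen--Lyndon property. We need a metric version, which is proved in the next section.

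\section{Small cancellation theory}\label{sec:sc}

In this section $G=\langle S\mid R\rangle$ is a finite symmetrized presentation satisfying $C'(\lambda)$ with $\lambda\le1/100$. Thus a common initial segment of distinct $r,r'\in R$ (a \emph{piece}) has length less than $\lambda|r|$. We assume that no relator is a proper power and that every generator occurs in some relator. We use Greendlinger's lemma in the following form \cite[Ch.~V, \S4]{LS}.

\begin{prop}\label{green}
A nonempty reduced word that is trivial in $G$ has a subword that is also a subword of some $r\in R$ and has length greater than $(1-3\lambda)|r|$.
\end{prop}

Let $Y$ be the Cayley graph of $G$. It is a standard consequence of Proposition~\ref{green} that a path labeled by a relator traces out an embedded cycle in $Y$. We call such a cycle $C$ a \emph{cell} and write $|C|$ for its length. A common subpath of distinct cells $C$ and $D$ has length less than $\lambda|C|$. A given $r\in R$ can be read around a given cell from at most one vertex and in at most one direction, since $r$ is neither a proper power nor conjugate to $r^{-1}$.

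\begin{defn}
A finite connected subgraph $K\subseteq Y$ is \emph{$\lambda$-convex} if, for every cell $C\not\subseteq K$, every subpath of $C$ that lies in $K$ has length less than $2\lambda|C|$.
\end{defn}

\begin{lem}\label{lem:three}
Let $K$ be $\lambda$-convex and let $C\not\subseteq K$ be a cell. Let $x,y$ be vertices of $C$. Suppose that $x$ lies in $K$ or on a cell $C_x\neq C$ that meets $K$ but is not contained in $K$, and likewise for $y$. Then a shortest path $\varepsilon$ from $x$ to $y$ in $C$ is a concatenation of a subpath in $C_x$, a subpath in $K$ and a subpath in $C_y$, where any of the three may be absent.
\end{lem}

\begin{proof}
Join $x$ to $y$ by a path $\eta_1\eta_2\eta_3$, where $\eta_1,\eta_2,\eta_3$ are shortest paths between their endpoints in $C_x$, $K$ and $C_y$, respectively. We omit $\eta_1$ if $x\in K$ and $\eta_3$ if $y\in K$. If $C_x=C_y$ we use only $\eta_1$.

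We claim that $\eta_1\eta_2\eta_3\varepsilon^{-1}$ reduces to the trivial path. Otherwise its reduced form contains a subpath $\sigma$ of a cell $D$ with $|\sigma|>(1-3\lambda)|D|$. The path $\sigma$ is a concatenation of at most four factors, one from each of $\eta_1,\eta_2,\eta_3,\varepsilon^{-1}$. These factors have length less than $2\lambda|D|$ unless, respectively, $D=C_x$, $D\subseteq K$, $D=C_y$ or $D=C$. For the factors that are present these exceptions exclude one another. An exceptional factor is part of a shortest path in a subgraph containing $D$, so its length is at most $|D|/2$. Hence $|\sigma|\le(\frac12+6\lambda)|D|$, a contradiction.

Thus $\varepsilon$ is the reduced form of $\eta_1\eta_2\eta_3$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:shell}
Let $Y_0\subseteq Y$ be a finite tree of diameter less than $2\lambda|r|$ for all $r\in R$. Then the cells can be enumerated as $C_1,C_2,\dots$ so that, with $Y_i=Y_{i-1}\cup C_i$, each intersection $C_i\cap Y_{i-1}$ is a segment, possibly a single vertex, of length less than $4\lambda|C_i|$. Moreover $Y=\bigcup_iY_i$.
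\end{prop}

\begin{proof}
Put $K_0=Y_0$, which is $\lambda$-convex. Given $K_j$, let $\mathcal L_j$ be the finite set of cells that meet $K_j$ and are not contained in it. Let $K_{j+1}$ be the union of $K_j$ and these cells.

Suppose that $K_j$ is $\lambda$-convex, and let $C$ be a cell disjoint from $K_j$. By Lemma~\ref{lem:three}, any two vertices of $C\cap K_{j+1}$ are at distance less than $2\lambda|C|$ in $C$. So $C$ has no subpath of length at least $2\lambda|C|$ in $K_{j+1}$. Every other cell is contained in $K_{j+1}$. Hence $K_{j+1}$ is $\lambda$-convex, and a cell contained in $K_{j+1}$ but not in $K_j$ belongs to $\mathcal L_j$. Every edge lies on a cell, so the $K_j$ exhaust $Y$. Thus each cell belongs to exactly one $\mathcal L_j$.

List the cells of $\mathcal L_0$ in any order, then those of $\mathcal L_1$, and so on. Let $C_i\in\mathcal L_j$. By Lemma~\ref{lem:three} for $K_j$, any two vertices of the nonempty graph $C_i\cap Y_{i-1}$ are joined inside this graph by a path of length less than $(\lambda+2\lambda+\lambda)|C_i|$. This proves the proposition.
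\end{proof}

Fix such an enumeration. The graph $Y_i$ is obtained from $Y_{i-1}$ by attaching the rest of $C_i$ along its endpoints. This \emph{outer arc} $O_i$ has length greater than $(1-4\lambda)|C_i|$. A reduced path in $Y_i$ with endpoints in $Y_0$ runs through all of $O_i$ whenever it enters it.

\begin{defn}[Complexity]
Let $p_1,\dots,p_s$ be reduced paths with endpoints in $Y_0$. Let $h\ge0$ be minimal such that they all lie in $Y_h$. Let $\chi$ be the total number of their traversals of $O_h$, with $\chi=0$ if $h=0$. The \emph{complexity} of the family is the pair $(h,\chi)$. Complexities are well-ordered lexicographically.
\end{defn}

\begin{lem}\label{lem:surgery}
Let $p_1,\dots,p_s$ have complexity $(h,\chi)$ with $h>0$. Let $\omega$ be a subpath of some $p_i$ that lies in $O_h$ and has label $W$ with $|W|\ge4\lambda|C_h|$. Let $WV^{-1}\in R$ be the label of $C_h$ that begins with $\omega$. Choose non-overlapping subpaths of $p_1,\dots,p_s$ labeled $W^{\pm1}$, one of which is $\omega$. Replace each by the path with the same endpoints labeled $V^{\pm1}$, and reduce. Then the new family has smaller complexity.
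\end{lem}

\begin{proof}
Fix an edge $e$ of $\omega$. Each chosen subpath $\omega'$ lies on a cell $C_j$ labeled $WV^{-1}$, and is replaced by its complement in $C_j$. Since $|\omega'|\ge4\lambda|C_j|$, the path $\omega'$ is not contained in $Y_{j-1}$. As it lies in $Y_h$, we have $j\le h$. If $j<h$, the complement lies in $Y_{h-1}$ and avoids $e$. If $j=h$, then $\omega'$ and $\omega$ have the same image, and again the complement avoids $e$. So the new paths lie in $Y_h$ and cross $e$ fewer than $\chi$ times in total.
\end{proof}

\section{Genericity}

As in \cite{KW1}, we consider tuples of cyclically reduced words of a common length $N$. A set of such tuples is \emph{exponentially generic} if its proportion among the tuples of length $N$ tends to $1$ exponentially fast as $N\to\infty$.

Our conditions involve labeled graphs, for which we refer to \cite{St}. Let $X$ be an alphabet with $\kappa\ge2$ letters, and put $q=2\kappa-1$. An \emph{$X$-graph} is a graph whose oriented edges are labeled by $X^{\pm1}$, with inverse edges having inverse labels. We write $o(e)$ and $t(e)$ for the initial and terminal vertex of $e$. A connected $X$-graph with a base vertex \emph{represents} the subgroup of $F(X)$ formed by the labels of the closed paths at that vertex. A \emph{fold} identifies two edges with the same initial vertex and label. It preserves this subgroup and is surjective on fundamental groups. A graph is \emph{folded} if it admits no fold.

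A vertex of a folded $X$-graph is \emph{saturated} if it has degree $2\kappa$. A finite connected folded $X$-graph represents a subgroup of finite index if and only if all its vertices are saturated. We then call it an \emph{$X$-cover}. An $X$-cover with $d$ vertices has $d\kappa$ edges and rank $d(\kappa-1)+1$, and represents a subgroup of index $d$.

Fix an integer $\nu\ge2$ and put
\[
\lambda=\frac1{1000\nu}.
\]

\begin{defn}
Let $L\ge1$. An $X$-graph is \emph{$L$-thin} if:
\begin{enumerate}
\item it is obtained from a graph with at most $3\nu$ edges and no isolated vertices by replacing each edge by a segment labeled by a nontrivial reduced word of length at most $L$;
\item each of its components represents a subgroup of infinite index in $F(X)$.
\end{enumerate}
\end{defn}

\begin{cond}\label{cond}
A tuple $(z_1,\dots,z_\mu)$ of cyclically reduced words of length $N$ in $F(X)$ is \emph{$\nu$-good} if there is an integer $L\ge1$ with $3\nu L\le\lambda N$ such that the following hold.
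\begin{enumerate}
\item[(G1)] No word of length $L$ occurs at two different places in the list of words $z_1,z_1^{-1},\dots,z_\mu,z_\mu^{-1}$.
\item[(G2)] No $z_j$ has a family of at most $3\nu$ non-overlapping subwords, of total length at least $N/6$, that are all labels of paths in one $L$-thin graph.
\end{enumerate}
\end{cond}

A uniformly random reduced word is produced by choosing each letter after the first uniformly among the $q$ letters that do not cancel the previous one. We first bound the time for which such a word can be read in a graph that is not a cover.

\begin{lem}\label{lem:walk}
Let $\Theta$ be a finite connected folded $X$-graph that is not an $X$-cover and has at most $p$ saturated vertices. Let $e_0$ be an oriented edge. Extend the label of $e_0$ by $4\kappa p^2+1$ random letters. With probability at least $1/(2q)$ the resulting reduced word is not the label of a path starting with $e_0$.
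\end{lem}

\begin{proof}
Let $f(y)$ be the expected time for the simple random walk from $y$ to reach an unsaturated vertex. Then $f\ge0$, $f$ vanishes at unsaturated vertices, and for saturated $y$ we have
\begin{equation}\label{eq:f}
\sum_{o(e)=y}\bigl(f(y)-f(t(e))\bigr)=2\kappa=q+1.
\end{equation}
For $\xi\ge0$, sum this over the set $\{f>\xi\}$. The edges inside the set cancel, and the edges leaving it contribute positive terms with sum at most $2\kappa p$. Hence $f$ changes by at most $2\kappa p$ along any edge. Every vertex is within distance $p$ of an unsaturated one, so $f\le2\kappa p^2$.

Put $g(e)=qf(t(e))-f(o(e))$. If $t(e)$ is saturated, then by \eqref{eq:f} the average of $g$ over the $q$ edges $e'\ne e^{-1}$ starting at $t(e)$ equals $g(e)-(q+1)$. The values of $g$ lie in an interval of length $(q+1)2\kappa p^2$. So if we read random letters after $e_0$, the expected number of steps until we stand at an unsaturated vertex is at most $2\kappa p^2$. By Markov's inequality this happens within $4\kappa p^2$ steps with probability at least $1/2$. Some label is missing at that vertex, and it is not the inverse of the letter just read. It is the next letter with probability $1/q$.
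\end{proof}

\begin{prop}\label{prop:generic}
There is $c=c(\kappa,\mu)>0$ such that, if $N\ge3$ and $\nu^3\log N\le cN$, then a uniformly random $\mu$-tuple of cyclically reduced words of length $N$ fails to be $\nu$-good with probability at most $\frac12\exp(-cN/\nu^3)$. In particular, for fixed $\nu$ the $\nu$-good tuples are exponentially generic.
\end{prop}

\begin{proof}
At least two thirds of the reduced words of length $N$ are cyclically reduced. At the cost of a factor $(3/2)^\mu$ we may therefore work with independent random reduced words. Put $L=\lfloor\epsilon N/\nu^3\rfloor$, where $\epsilon\le1/3000$ is chosen below. Then $3\nu L\le\lambda N$. We will take $c$ much smaller than $\epsilon$, so that $L$ exceeds any desired constant multiple of $\log N$.

A failure of (G1) gives two intervals of length $L$ in $z_1,\dots,z_\mu$ that are distinct and carry the same word, or that carry inverse words. In the second case they do not overlap, since the words are reduced. In both cases each letter of the later interval is determined by earlier letters. So (G1) fails with probability at most $(2\mu N)^2q^{-L}\le e^{-L/2}$.

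For (G2), there are at most $\bigl((6\nu)^2(2\kappa+1)^L\bigr)^{3\nu}$ thin graphs up to isomorphism. Fix one and fold it completely. Suppose that a component comes from a graph with $n_0$ vertices and $n_1\le3\nu$ edges. After folding it has rank at most $n_1-n_0+1$. It has at most $n_0$ vertices of degree one, because the segments have reduced labels. Since $\sum_y(\deg y-2)=2\rk-2$, it has at most $n_1\le3\nu$ saturated vertices. Thus Lemma~\ref{lem:walk} applies to every component with $p=3\nu$. Put $T=36\kappa\nu^2+1$.

Next fix $j$, the positions of the subwords in $z_j$, and the first edge of a path reading each of them. There are at most $\mu(N+1)^{6\nu}(6\nu L)^{3\nu}$ choices. After its first letter, a subword of length $\ell$ contains at least $\ell/T-1$ disjoint blocks of $T$ letters. By Lemma~\ref{lem:walk} and the Markov property, all the subwords can be read with probability at most
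\[
\Bigl(1-\frac1{2q}\Bigr)^{N/(6T)-3\nu}.
\]
As $\log N\le L$ and $\nu\le N$, it follows that (G2) fails with probability at most $\exp(c_1\nu L-c_2N/\nu^2)$, where $c_1,c_2>0$ depend only on $\kappa$ and $\mu$. Choose $\epsilon\le c_2/(2c_1)$. Then this bound is at most $\exp(-c_2N/(2\nu^2))$. Since $N/\nu^3\ge1/c$, the proposition follows for small enough $c$.
\end{proof}

\begin{conv}\label{conv}
For the rest of the paper $\nu\ge k+m$, and $G$ is given by $(\dag)$ or $(\ddag)$. We assume that $(v_1,\dots,v_m)$ is $\nu$-good with constant $L_A$ and, in case $(\dag)$, that $(u_1,\dots,u_k)$ is $\nu$-good with constant $L_B$. An \emph{alphabet} is $A$ or $B$ in case $(\dag)$, and is $A$ in case $(\ddag)$. Let $S$ be the union of the alphabets and put $F=F(S)$. We say that the words $v_j$, their relators and the corresponding cells have \emph{type} $A$, and similarly for the $u_i$ and $B$. A cell of type $X$ has length $N_X$ or $N_X+1$. Note that $\lambda N_X\ge3\nu$ and $\pi(F(X))=G$ for each alphabet $X$.
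\end{conv}

By Proposition~\ref{prop:generic}, and since $N/\log N$ is increasing for $N\ge3$, it suffices to prove the conclusions of Theorems~\ref{main} and~\ref{few} and Corollary~\ref{cor:conj} under this convention.

\begin{lem}
The symmetrized presentation of $G$ satisfies the assumptions of Section~\ref{sec:sc}.
\end{lem}

\begin{proof}
A piece between relators of different types has at most one letter from each alphabet, so its length is at most $2$. Consider a piece between relators of type $X$. Cut it where either occurrence passes an end of a word $u_i^{\pm1}$ or $v_j^{\pm1}$. We get at most one letter outside $X$ and at most three subwords over $X$, each of length at most $L_X-1$ by (G1). So the piece is shorter than $3L_X\le\lambda N_X$. This proves $C'(\lambda)$.

In case $(\dag)$ it is clear that no relator is a proper power and that all generators occur. In case $(\ddag)$ the first statement follows from (G1). The second follows from (G2), since a rose on $k-1$ of the letters is thin.
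\end{proof}

In particular $G$ is torsion-free and word-hyperbolic.

\section{Stallings folds and Nielsen equivalence}

For a finitely generated $H\le F$, let $\Gamma(H)$ be its Stallings graph. This is the finite folded $S$-graph that represents $H$ and has no vertex of degree one, except possibly the base vertex. Its rank is the rank of $H$.

\begin{defn}
For an alphabet $X$, let $\rho_X(H)$ be the least rank of a finite index subgroup of $F(X)$ that is conjugate in $F$ to a subgroup of $H$. Put $\rho_X(H)=\infty$ if there is none. We call $H$ \emph{thick} if $\rho_X(H)<\infty$ for some $X$.
\end{defn}

Clearly $\rho_X$ is invariant under conjugation and does not increase when $H$ is enlarged.

\begin{lem}\label{lem:rho}
The number $\rho_X(H)$ is the least rank of an $X$-cover contained in $\Gamma(H)$. Consequently:
\begin{enumerate}
\item If $\rho_X(H)<\infty$, then $\rho_X(H)\le\rk H$. Equality holds if and only if $H$ is conjugate to a finite index subgroup of $F(X)$.
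\item If $\rho_A(H)$ and $\rho_B(H)$ are both finite, then $\rk H\ge k+m$.
\end{enumerate}
\end{lem}

\begin{proof}
An $X$-cover in $\Gamma(H)$ represents a finite index subgroup of $F(X)$ that is conjugate into $H$. Conversely, let $gH_0g^{-1}\le H$, where $H_0$ has index $d$ in $F(X)$. The $F(X)$-orbit of the coset $Hg$ spans an $X$-cover with at most $d$ vertices in the coset graph of $H$. This cover has no vertex of degree one, so it lies in $\Gamma(H)$. Its rank is at most that of $H_0$.

Part (1) follows, because a connected subgraph of full rank is a deformation retract. Part (2) follows because the ranks of edge-disjoint subgraphs add up to at most the rank of the graph.
\end{proof}

A \emph{lift} of a tuple $\varphi:F_n\to G$ is a homomorphism $\psi:F_n\to F$ with $\pi\psi=\varphi$. If $\varphi$ is equivalent to the image of a tuple that generates $H\le F$, then $\varphi$ has a lift with image $H$. Conjugating a generating tuple does not change its Nielsen class, since it amounts to precomposition with an inner automorphism of $F_n$.

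\begin{lem}\label{lem:standard}
Let $\varphi$ be a generating $n$-tuple with a lift $\psi$ such that $\rho_X(\im\psi)<n$. Then $\varphi\sim\alpha_n$ if $X=A$, and $\varphi\sim\beta_n$ if $X=B$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rho}, a conjugate of $\im\psi$ has a free factor $H$ that is a finite index subgroup of $F(X)$ of rank less than $n$. By Nielsen's theorem,
\[
\varphi\sim(\pi(h_1),\dots,\pi(h_\rho),g_1,\dots,g_t),\qquad t\ge1,
\]
where $h_1,\dots,h_\rho$ is a basis of $H$. Among all finite index subgroups of $F(X)$ for which such an equivalence holds, choose $H$ of least index.

Choose preimages of the $g_i$ in $F(X)$. Together with $H$ they generate a subgroup $H'$ whose index, and hence rank, is at most that of $H$. By Nielsen's theorem $\varphi$ is equivalent to the image of a basis of $H'$ followed by trivial entries. By minimality $H'=H$. In particular $\pi(H)=G$. For any $x\in X$ we can therefore change $g_1$ into $\pi(x)$ by Nielsen moves, and use $x$ as its preimage. The same argument gives $x\in H$. So $H=F(X)$, and $\varphi$ is equivalent to the standard tuple.
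\end{proof}

\begin{defn}
An $S$-graph is \emph{full} if, for some alphabet $X$, it contains a connected $X$-graph with at most $3\nu L_X$ edges that represents a finite index subgroup of $F(X)$. This subgraph need not be folded.
\end{defn}

If $\rk H\le\nu$, then $\Gamma(H)$ is full if and only if $H$ is thick. Indeed, an $X$-cover of rank at most $\nu$ has fewer than $2\nu$ edges.

\begin{lem}\label{lem:unfold}
Let $\Delta$ be an $S$-graph that is full or becomes full after one fold. Then $\Delta$ has a connected subgraph $\Psi$ that represents a thick subgroup and has, for each alphabet $X$, at most $3\nu L_X+2$ edges labeled by letters of $X$.
\end{lem}

\begin{proof}
This is clear if $\Delta$ is full. Otherwise let $f:\Delta\to\Delta^+$ be the fold, identifying $e_1$ and $e_2$, and let $\Psi^+$ be a subgraph witnessing that $\Delta^+$ is full. If $f(t(e_1))\notin\Psi^+$, then $\Psi=f^{-1}(\Psi^+)$ is a copy of $\Psi^+$. Otherwise put $\Psi=f^{-1}(\Psi^+)\cup e_1\cup e_2$. Every path in $\Psi^+$ lifts to $\Psi$ after inserting copies of $(e_1^{-1}e_2)^{\pm1}$, whose labels are trivial in $F$. So $\Psi$ is connected, and the subgroup it represents contains the one represented by $\Psi^+$. The edges of $\Psi$ other than $e_1$ and $e_2$ map injectively to $\Psi^+$.
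\end{proof}

\section{Consequences of genericity}

Call a finite connected $S$-graph with a base vertex \emph{admissible} if it has rank at most $\nu$ and no vertex other than the base vertex has degree one. An \emph{arc} is a reduced path whose interior vertices have degree two and are different from the base vertex. By an Euler characteristic count, an admissible graph with at least one edge is the union of at most $3\nu-1$ maximal arcs.

\begin{lem}\label{lem:arc}
Let $\Delta$ be admissible and not full. Let $z$ be one of the words of type $X$, and let $\sigma$ be a path in $\Delta$ labeled by a subword of $z^{\pm1}$ of length at least $N_X/3$. Then $\sigma$ contains an arc of length at least $6\lambda N_X$.
\end{lem}

\begin{proof}
Suppose not. The path $\sigma$ is reduced, so it consists of traversals of maximal arcs together with an initial and a terminal portion, each lying in a maximal arc. By (G1), a maximal arc of length at least $L_X$ is traversed at most once. Remove these traversals and the two end portions from $\sigma$. Their total length is less than
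\[
(3\nu+1)\cdot6\lambda N_X<N_X/6.
\]
What remains is at most $3\nu$ subpaths of total length greater than $N_X/6$. Their union $\Delta_0$ is an $X$-graph made of at most $3\nu$ maximal arcs, each with a reduced label of length less than $L_X$. Since $\Delta$ is not full, every component of $\Delta_0$ represents a subgroup of infinite index. So $\Delta_0$ is $L_X$-thin, contrary to (G2).
\end{proof}

Now fix a tuple $\varphi:F_n\to G$ with $n\le\nu$. Fix also elements $y_1,\dots,y_s\in F_n$ and reduced words $w_1,\dots,w_s\in F$ with
\[
\varphi(y_i)=\pi(w_i),\qquad|w_i|\le2\nu.
\]
We call the $w_i$ the \emph{targets}. Let $Y_0$ be the union of the paths in the Cayley graph $Y$ that start at $1$ and are labeled by the targets. By Proposition~\ref{green}, $Y_0$ is a tree. Its diameter is at most $4\nu<2\lambda N_X$ for each alphabet $X$. Enumerate the cells as in Proposition~\ref{prop:shell}.

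For a lift $\psi$ of $\varphi$, let $p_i$ be the path from $1$ labeled by the reduced word $\psi(y_i)$. It ends at $\pi(w_i)\in Y_0$. The \emph{complexity of $\psi$} is that of $p_1,\dots,p_s$. Since $Y_0$ is a tree, it is $(0,0)$ if and only if $\psi(y_i)=w_i$ for all $i$.

\begin{prop}\label{prop:reduce}
Let $\psi$ be a lift of $\varphi$ with $\psi(y_i)\neq w_i$ for some $i$.
\begin{enumerate}
\item If $\im\psi$ is not thick, then $\varphi$ has a lift of smaller complexity.
\item Suppose that $\im\psi$ is thick and that $y_i=x_i$ for $1\le i\le s$. Then there are an alphabet $X$ with $\rho_X(\im\psi)<\infty$ and a lift $\psi'$ of smaller complexity such that either $\psi'$ is conjugate to $\psi$ in $F$, or $\rho_X(\im\psi')<n$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: the graph.} We construct an admissible graph $\Delta$, an epimorphism $\theta:F_n\to\pi_1(\Delta)$ whose composition with the labeling is $\psi$, and closed paths $\gamma_i$ that represent $\theta(y_i)$ and are labeled by the reduced words $\psi(y_i)$. We also choose a subgraph $\Psi$.

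In case (1) take $\Delta=\Gamma(\im\psi)$, which is not full, and let $\Psi$ be empty.

In case (2) let $\Gamma_0$ be the wedge of circles labeled by the nontrivial reduced words among $\psi(x_1),\dots,\psi(x_n)$. Choose a sequence of folds
\[
\Gamma_0,\Gamma_1,\dots,\Gamma_l=\Gamma(\im\psi).
\]
In each $\Gamma_j$, every vertex other than the base vertex is the origin of two edges with different labels. So all the $\Gamma_j$ are admissible. The graph $\Gamma_l$ is full. If $\Gamma_0$ is full, put $\Delta=\Gamma_0$. Otherwise let $\Delta$ be the graph preceding the first full one. The map $\Gamma_0\to\Delta$ gives $\theta$. The $\gamma_i$ are the images of the corresponding circles, or constant paths if $\psi(x_i)=1$. Let $\Psi$ be given by Lemma~\ref{lem:unfold}.

\smallskip
\textbf{Step 2: the arc.} Let $(h,\chi)$ be the complexity of $\psi$, so that $h>0$, and let $Z$ be the type of the cell $C_h$. Some $p_i$ traverses $O_h$, which has length greater than $(1-4\lambda)N_Z$. The label of $O_h$ consists of at most two subwords of $z^{\pm1}$ and at most one further letter, where $z$ is a word of type $Z$. So this traversal has a subpath labeled by a subword of $z^{\pm1}$ of length $\lceil N_Z/3\rceil$. Let $\sigma$ be the corresponding subpath of $\gamma_i$.

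The path $\sigma$ contains an arc of length at least $6\lambda N_Z$. This follows from Lemma~\ref{lem:arc} if $\Delta$ is not full. If $\Delta=\Gamma_0$, then $\sigma$ is itself an arc. Remove from this arc its maximal initial and terminal segments made of edges of $\Psi$, and call the rest $Q$. At most $3\nu L_Z+2\le\lambda N_Z+2$ edges have been removed, so
\[
|Q|\ge5\lambda N_Z-2\ge4\lambda(N_Z+1)\ge4\lambda|C_h|.
\]
The interior of $Q$ is disjoint from $\Psi$. Otherwise the connected graph $\Psi$ would lie inside $Q$, although it is not a tree.

\smallskip
\textbf{Step 3: the replacement.} Let $W$ be the label of $Q$, and let $WV^{-1}$ be the corresponding label of $C_h$. Replace $Q$ by a segment labeled $V$ with the same endpoints. This gives a graph $\Delta'$ with a homeomorphism $\Delta\to\Delta'$ that fixes the base vertex and $\Psi$. Let $\psi':F_n\to F$ be the composition of $\theta$, this homeomorphism and the labeling. Since $\pi(W)=\pi(V)$, the map $\psi'$ is a lift of $\varphi$.

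Each $\gamma_j$ is reduced, so it runs through all of $Q$ whenever it enters it. Thus $\psi'(y_j)$ is obtained from $\psi(y_j)$ by replacing $W^{\pm1}$ with $V^{\pm1}$ at these traversals and reducing. One of the traversals corresponds to a subpath of $O_h$. By Lemma~\ref{lem:surgery}, $\psi'$ has smaller complexity than $\psi$. This proves (1).

In case (2), let $P$ be the subgroup represented by $\Psi$, and choose $X$ with $\rho_X(P)<\infty$. As $\theta$ is onto, $P$ is conjugate into both $\im\psi$ and $\im\psi'$. By Lemma~\ref{lem:rho},
\[
\rho_X(\im\psi),\ \rho_X(\im\psi')\ \le\ \rho_X(P)\le\rk\Psi\le\rk\Delta\le n.
\]
If $\rk\Psi<n$ we are done. Otherwise $\Psi$ is a deformation retract of $\Delta$. Fix a path $\eta$ from the base vertex to $\Psi$. Every element of $\pi_1(\Delta)$ is represented by $\eta\delta\eta^{-1}$ for a closed path $\delta$ in $\Psi$. The replacement can change the label of $\eta$ but not that of $\delta$. Hence $\psi'$ is conjugate to $\psi$.
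\end{proof}

\section{Proof of the main theorem}

We apply Proposition~\ref{prop:reduce} to three choices of targets.

\begin{prop}\label{prop:thick}
Every generating $n$-tuple of $G$ with $n\le\nu$ has a lift with thick image.
\end{prop}

\begin{proof}
Let $\varphi$ be the tuple. Take the targets $a_1,\dots,a_k$, and choose $y_i\in F_n$ with $\varphi(y_i)=\pi(a_i)$. Let $\psi$ be a lift of least complexity. If $\im\psi$ were not thick, Proposition~\ref{prop:reduce}(1) would give $\psi(y_i)=a_i$ for all $i$. But then $\im\psi$ contains $F(A)$ and is thick.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $U$ and $V$ be the sets of $\nu$-good tuples, where $\nu\ge k+m$ is fixed. Put $n=k+t<k+m$ and $\varphi=(b_1,\dots,b_{t+1},g_1,\dots,g_{k-1})$. Take $y_i=x_i$ and $w_i=b_i$ for $1\le i\le t+1$.

Suppose that $\varphi\sim\alpha_n$. Then $\varphi$ has a lift with image $F(A)$. Among the lifts $\psi$ with $\rho_A(\im\psi)<\infty$, choose one of least complexity. Its image has rank less than $k+m$, so $\rho_B(\im\psi)=\infty$ by Lemma~\ref{lem:rho}(2). If the complexity were not $(0,0)$, Proposition~\ref{prop:reduce}(2) would apply, necessarily with $X=A$. It would give a lift $\psi'$ of smaller complexity with $\rho_A(\im\psi')<\infty$, which is impossible.

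Therefore $\psi(x_i)=b_i$ for $1\le i\le t+1$. The graph $\Gamma(\im\psi)$ then contains $t+1$ loop edges with labels in $B$, as well as an $A$-cover. Its rank is at least $k+t+1>n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $H$ be a covering subgroup of rank $n\le\nu$. If a lift of $\tau_H$ has thick image, then this image is conjugate to $H$ in $F$.
\end{prop}

\begin{proof}
The graph $\Gamma(H)$ is a cover with fewer than $n$ vertices. So $H$ has a basis $w_1,\dots,w_n$ of words of length less than $2n$. We may assume that $\tau_H$ is the image of this basis. Take the $w_i$ as targets, with $y_i=x_i$.

Suppose that there are lifts whose image is thick and not conjugate to $H$. Let $\psi$ be one of least complexity. Then $\psi(x_i)\ne w_i$ for some $i$, so Proposition~\ref{prop:reduce}(2) gives a lift $\psi'$ of smaller complexity. If $\psi'$ is conjugate to $\psi$, its image is thick and not conjugate to $H$. The same is true if $\rho_X(\im\psi')<n$, because $\rho_X(H)$ is $n$ or $\infty$ by Lemma~\ref{lem:rho}. Both cases contradict the choice of $\psi$.
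\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{few}]
(1) Let $\varphi$ be a generating $n$-tuple. By Proposition~\ref{prop:thick} it has a lift $\psi$ with $\rho_X(\im\psi)<\infty$ for some $X$. By Lemma~\ref{lem:rho}(1) we have $\rho_X(\im\psi)\le\rk(\im\psi)\le n$. If $\rho_X(\im\psi)<n$, then $\varphi$ is equivalent to a standard tuple by Lemma~\ref{lem:standard}. Otherwise $\im\psi$ is conjugate to a finite index subgroup $H\le F(X)$ of rank $n$. Then $\pi(H)=G$, and $\varphi$ is equivalent to the image of a basis of $H$. This is a standard tuple if $H=F(X)$, and is $\tau_H$ otherwise.

(2) If $n\ge k+m$, both tuples are equivalent to $(a_1,\dots,a_k,b_1,\dots,b_m,1,\dots,1)$. If $n=k+t<k+m$, then $\beta_n$ begins with $b_1,\dots,b_{t+1}$. So $\alpha_n\not\sim\beta_n$ by the proof of Corollary~\ref{cor:conj}.

(3) Suppose that $\tau_H\sim(\tau',1)$. By Proposition~\ref{prop:thick} applied to $\tau'$, the tuple $\tau_H$ has a lift whose image is thick and of rank less than $n$. This contradicts Proposition~\ref{prop:rigid}. So $\tau_H$ is irreducible.

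Next suppose that $\tau_H$ is equivalent to a standard tuple or to $\tau_{H'}$. Then it has a lift with image $H''$, where $H''$ is $F(A)$, $F(B)$ or $H'$. By Proposition~\ref{prop:rigid}, $H''$ is conjugate to $H$ in $F$. So the covers $\Gamma(H)$ and $\Gamma(H'')$ are isomorphic as labeled graphs without base vertex. Since $\Gamma(H)$ has more than one vertex, this excludes the standard tuples. For $H''=H'$ it shows that $H$ and $H'$ lie in the same $F(X)$ and are conjugate there. Conversely, conjugate covering subgroups give conjugate generating tuples, and these are equivalent.

(4) If $H\le F(X)$, then $(\tau_H,1)$ has a lift with image $H$, and $\rho_X(H)=n<n+1$. Now apply Lemma~\ref{lem:standard}.
\end{proof}

We finish by showing that the tuples $\tau_H$ do occur, and that the bound on $n$ cannot be dropped. We treat the groups $(\dag)$.

\begin{rem}\label{rem:exist}
Let $p$ be an odd prime. Let $H_p\le F(A)$ be the subgroup of index $p$ formed by the words in which the exponent sum of $a_1$ is divisible by $p$. The word $a_1^{-1}u_1(v_1,\dots,v_m)$ lies in $\ker\pi$. The exponent sum of $a_1$ in it is $e=-1+\sum_js_jt_j$, where $s_j$ is the exponent sum of $b_j$ in $u_1$ and $t_j$ is that of $a_1$ in $v_j$. If $p\nmid e$, then $H_p$ is a covering subgroup.

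This happens with probability at least $1-1/p-o(1)$ as $N\to\infty$. Indeed, it is automatic if $p$ divides every $t_j$. Otherwise fix $j$ with $p\nmid t_j$ and some $l\ne j$, and cut $u_1$ into blocks of three letters. The number of blocks of the form $b_lb_j^{\pm1}b_l$ tends to infinity in probability. Given everything else, the signs of their middle letters are independent and uniform. So $e$ is asymptotically uniform modulo $p$.
\end{rem}

\begin{prop}\label{prop:fail}
Under Convention~\ref{conv}, the group $(\dag)$ has a covering subgroup $H$ of rank at most $km\min(N_A,N_B)$ such that $\tau_H$ is equivalent to a standard tuple.
\end{prop}

\begin{proof}
By symmetry assume that $N_A\le N_B$. By (G1), folding the wedge of circles labeled $v_1,\dots,v_m$ affects fewer than $L_A$ edges at either end of each circle. So the folded graph has rank $m$, and the number $d$ of its vertices satisfies $2\le d\le mN_A$. As in the proof of M.~Hall's theorem \cite{St}, we can complete it to an $A$-cover by adding edges and no vertices. This cover represents a subgroup $H\le F(A)$ of index $d$ with a basis that begins with $v_1,\dots,v_m$. Since $\pi(v_j)=\pi(b_j)$, the subgroup $H$ is a covering subgroup and $\tau_H\sim\beta_n$, where $n=d(k-1)+1\le kmN_A$.
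\end{proof}

\end{document}
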